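\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eae}{=_{\mathrm{a.e.}}}
\newcommand{\st}{{*}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{Measurable tilings of tori in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

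\begin{abstract}
Consider a tiling of the torus $\T^d$ by finitely many translates $f+A$, $f\in F$, of a measurable set $A$. Greb\'ik, Greenfeld, Rozho\v{n} and Tao described the irrational shifts of such tilings for $d\le 2$, showed that they can be removed by sliding groups of tiles, and asked whether sliding is possible for $d\ge3$. We prove a structure theorem for $d=3$ and use it to determine exactly which sets $F$ occur modulo $\Q^3$. The resulting criterion is sufficient in every dimension, and necessary if and only if $d\le3$. We also settle the sliding problem in all dimensions: every tiling by a measurable tile can be slid to a rational tiling if and only if $d\le2$, and every tiling by an open connected tile can be slid to a rational tiling if and only if $d\le3$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we describe the shifts of measurable tilings of the three-dimensional torus, and find the dimensions in which an irrational tiling can always be made rational by sliding its tiles.

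\subsection{Tilings of tori}

Let $\T^d=\R^d/\Z^d$. Given a finite set $F\subset\R^d$ and a measurable set $A\subset\T^d$, we write $F\oplus A\eae\T^d$ if the \emph{tiles} $f+A$, $f\in F$, partition $\T^d$ up to null sets. The non-empty intersections of $F$ with cosets of $\Q^d$ are the \emph{classes} of the tiling, and the tiling is \emph{rational} if it has only one class. Lines and planes pass through the origin unless we say otherwise, and are \emph{rational} if they are spanned by rational vectors. A set or function is \emph{invariant along} a subspace if every translation in that subspace preserves it up to null sets.

Our starting point is the following result of Greb\'ik, Greenfeld, Rozho\v{n} and Tao.

\begin{theorem}[{\cite[Theorems 1.2(i) and 1.7]{GGRT}}]\label{known}
Let $F\oplus A\eae\T^d$.
\begin{itemize}
\item[(i)] (Dilation lemma) We have $rF\oplus A\eae\T^d$ for each integer $r$ coprime to $|F|$.
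\item[(ii)] There are vectors $v_f$ with $f-v_f\in\Q^d$ such that $\{f+tv_f:f\in F\}\oplus A\eae\T^d$ for all $t\in\R$.
\item[(iii)] If $d=1$, the tiling is rational. If $d=2$ and $0\in F$, there is a rational line $u$ such that $F\subset\Q^2+u$ and the union of the tiles in each class is invariant along $u$.
\end{itemize}
\end{theorem}

The case $d=1$ also follows from work of Lagarias and Wang \cite{LW}. Sliding in the plane has since been studied for non-periodic polygonal tilings by de Dios Pont, Greb\'ik, Greenfeld and Madrid \cite{DGGM1,DGGM2}. In higher dimensions, Szab\'o had earlier treated tilings by cubes \cite{Sz86}, as well as lattice tilings by connected unions of cubes for $d\le3$ \cite{Sz87}. To our knowledge, no counterpart of part (iii) has been available for general tiles in any dimension $d\ge3$. The counterexamples to the periodic tiling conjecture in high dimension \cite{GT24} and in dimension three \cite{OAI} concern a different question, since the tilings considered here are periodic from the outset.

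\subsection{First result: the shifts of a tiling}

The three-dimensional counterpart of Theorem \ref{known}(iii) has three alternatives.

\begin{theorem}[Structure of tilings of $\T^3$]\label{structure}
Let $F\oplus A\eae\T^3$. After translating $F$, at least one of the following holds.
\begin{itemize}
\item[(a)] (Planar shifts) $F\subset\Q^3+H$ for a rational plane $H$.
\item[(b)] (One parameter) $F\subset\Q^3+\tau\Z^3$ for a real number $\tau$.
\item[(c)] (Columns) One class lies in $\Q^3$. For each other class $F_j$ there is a rational line $u_j$ such that $F_j\subset\Q^3+u_j$ and $F_j+A$ is invariant along $u_j$.
\end{itemize}
\end{theorem}

This leads to an exact description of the \emph{irrational part} $[F]$ of a tiling, by which we mean the image of $F$ in $(\R/\Q)^d$.

\begin{definition}[Centred sets]
A finite set $V\subset(\R/\Q)^d$ is \emph{centred} if there is $\alpha_0\in V$ such that for all $\alpha,\alpha'\in V$ some non-zero $\xi\in\Z^d$ satisfies $\xi\cdot\alpha=\xi\cdot\alpha'=\xi\cdot\alpha_0$.
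\end{definition}

For $d=1$ a centred set is a point, and for $d=2$ it is a subset of a translate of a rational line. For $d=3$ it is a subset either of a translate of a rational plane, or of a union of translates of rational lines through one of its own points.

\begin{theorem}[The possible irrational parts]\label{shifts}\leavevmode
\begin{itemize}
\item[(i)] For every $d\ge1$, every centred set is the irrational part of a tiling of $\T^d$.
\item[(ii)] If $d\le3$, the irrational part of every tiling of $\T^d$ is centred.
\item[(iii)] For every $d\ge4$, some tiling of $\T^d$ has an irrational part that is not centred.
\end{itemize}
\end{theorem}

We do not obtain an exact description of the irrational parts for $d\ge4$; see Remark \ref{open}.

\subsection{Second result: sliding}

\begin{definition}[Slides and locked tilings]
Let $F\oplus A\eae\T^d$, and let $S\subset F$ be such that $S+A$ is invariant along a line $u$. Replacing $S$ by $S+h$ with $h\in u$ gives another tiling; we call this operation a \emph{slide}. A tiling is \emph{locked} if there is no non-empty proper subset $S\subset F$ for which $S+A$ is invariant along a line.
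\end{definition}

By Theorem \ref{known}(iii), every tiling with $d\le2$ becomes rational after finitely many slides. It was asked in \cite[Section 5.2]{GGRT} whether, for $d\ge3$, every tiling can be deformed into a rational one by a piecewise linear motion in which the tiles of each velocity always form a set invariant in the direction of that velocity. It was also asked there whether locked tilings exist. A motion of this kind can only translate a locked tiling as a whole, so the next theorem answers both questions.

\begin{theorem}[Sliding]\label{sliding}\leavevmode
\begin{itemize}
\item[(i)] If $A\subset\T^3$ is open and connected, then every tiling $F\oplus A\eae\T^3$ becomes rational after finitely many slides.
\item[(ii)] There is a locked irrational tiling of $\T^3$ by $210$ translates of a finite union of convex polytopes.
\item[(iii)] For every $d\ge4$ there is a locked irrational tiling of $\T^d$ by $16$ translates of an open connected set. For $d=4$ this set is diffeomorphic to a ball.
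\end{itemize}
\end{theorem}

Thus sliding always succeeds for measurable tiles exactly when $d\le2$, and for open connected tiles exactly when $d\le3$.

\begin{example}[The three alternatives]
None of the alternatives in Theorem \ref{structure} can be omitted. Let $\alpha,\beta,\gamma$ be linearly independent in $\R/\Q$. The set $F=\{0,(\alpha,\beta,1/2)\}$, with $A=\T^2\times(0,1/2)$, satisfies only (a). The cube tiling of \cite[Section 1.3]{GGRT}, in which three columns are shifted by $\alpha,\beta,\gamma$ along the three axes, satisfies only (c). The locked tiling of Theorem \ref{sliding}(ii) satisfies only (b). Its tile is the set of $x\in\T^3$ for which
$$\lfloor 210x_1\rfloor,\quad \lfloor 210x_2\rfloor,\quad \lfloor 210x_3\rfloor,\quad \lfloor -210(x_1+x_2+x_3)\rfloor$$
are divisible by $2,3,5,7$ respectively.
\end{example}

Section \ref{sec:tools} contains the basic tools. We prove Theorems \ref{structure} and \ref{shifts}(ii) in Section \ref{sec:three}, and Theorem \ref{sliding}(i) in Section \ref{sec:connected}. The remaining assertions are constructions, which we give in Section \ref{sec:examples}.

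\section{Unique continuation and gaps}\label{sec:tools}

Identities, inclusions and disjointness of measurable sets and functions are understood up to null sets.

\subsection{A unique continuation lemma}

Write $\partial_hg(x)=g(x)-g(x-h)$. A list of lines $u_1,\dots,u_m$, possibly with repetitions, \emph{annihilates} $g$ if $\partial_{h_1}\cdots\partial_{h_m}g=0$ for all $h_i\in u_i$. The empty list annihilates only the zero function. A sum of functions, each invariant along some line of the list, is annihilated by the list. For non-zero $\xi\in\Z^d$, a \emph{$\xi$-slab} is a set $\{x\in\T^d:\xi\cdot x\in E\}$ with $E\subset\T$ non-null.

Taking differences modulo one, and exploiting vanishing on a strip, are ideas from the two proofs that the shifts are parallel in \cite[Section 5.2]{GGRT}; see also \cite{Bha,GT21}. We use them in the following form.

\begin{lemma}[Unique continuation]\label{uc}
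Let $g\colon\T^d\to\R$ or $g\colon\T^d\to\T$ be measurable and annihilated by a list of rational lines. If $g$ vanishes on a $\xi$-slab, then $g$ is annihilated by the sublist of lines orthogonal to $\xi$.
\end{lemma}

\begin{proof}
Differences along lines orthogonal to $\xi$ preserve vanishing on the slab. Applying these first, we reduce to showing that $g=0$ if none of $u_1,\dots,u_m$ is orthogonal to $\xi$. We induct on $m$, the case $m=0$ being trivial. For small $h\in u_m$ the set $E\cap(E+\xi\cdot h)$ is non-null, so $\partial_hg$ vanishes on a $\xi$-slab, and hence $\partial_hg=0$ by induction. Therefore $\{g\ne0\}$ is invariant along $u_m$, and so has the same measure in almost every level set of $x\mapsto\xi\cdot x$. As it misses a $\xi$-slab, it is null.
\end{proof}

\begin{corollary}\label{cor}
Let $C\subset\T^d$ be non-null, with $\one_C$ annihilated by a list of rational lines. Suppose that $C$ misses a $\xi_s$-slab for each $s=1,\dots,r$. Then $\xi_1,\dots,\xi_r$ do not span $\R^d$. If they span a hyperplane, then $C$ is invariant along the line orthogonal to it.
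\end{corollary}

\begin{proof}
By Lemma \ref{uc}, the lines of the list orthogonal to all the $\xi_s$ annihilate $\one_C$, so there is at least one such line. In the second case they are all copies of one line $u$, and taking Fourier coefficients shows that $\widehat{\one_C}$ is supported in $u^\perp$.
\end{proof}

\subsection{Lifting a tiling}

Fix a tiling $F\oplus A\eae\T^d$ with classes $F_1,\dots,F_k$. Choose $f_j\in F_j$, put $B_j=F_j+A$, and let $U_{ij}\subset\R^d$ be the orthogonal complement of $\{\xi\in\Q^d:\xi\cdot(f_i-f_j)\in\Q\}$. This is the smallest rational subspace with $f_i-f_j\in U_{ij}+\Q^d$, and it is non-zero for $i\ne j$. The next lemma repackages the orbit closure argument of \cite[Section 5.4]{GGRT}.

\begin{lemma}[Lifting]\label{lift}
There are a torus $X$ and surjective homomorphisms $\pi_1,\dots,\pi_k\colon X\to\T^d$ with connected kernels such that:
\begin{itemize}
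\item[(i)] the sets $\tilde B_j=\pi_j^{-1}(B_j)$ partition $X$;
\item[(ii)] for $\xi,\xi'\in\Z^d$, we have $\xi\cdot\pi_i=\xi'\cdot\pi_j$ if and only if $\xi=\xi'$ and $\xi\perp U_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be a positive multiple of $|F|$ with $q(f-f_j)\in\Z^d$ for all $j$ and all $f\in F_j$. Theorem \ref{known}(i) with $r=1+mq$ gives
\begin{equation}\label{move}
\sum_j\one_{B_j+mqf_j}=1\qquad(m\in\Z).
\end{equation}
Let $G$ be the closure in $(\T^d)^k$ of the group generated by $(qf_j)_j$. Replacing $q$ by a multiple, we may assume that $G$ is connected. Since translation is continuous in $L^1$, the sets $B_j+h_j$ partition $\T^d$ for each $h\in G$. Take $X=\T^d\times G$ and $\pi_j(x,h)=x-h_j$; then (i) holds. The character $h\mapsto\xi\cdot(h_i-h_j)$ of $G$ is trivial if and only if $q\xi\cdot(f_i-f_j)\in\Z$. As $\widehat G$ is torsion-free, this is equivalent to $\xi\cdot(f_i-f_j)\in\Q$, which gives (ii).
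\end{proof}

For a subspace $N$ of $\widehat X\otimes\Q$, let $\E_N$ be the operator of averaging over the subtorus on which all characters in $N$ vanish. It is the projection onto the frequencies in $N$, so $\E_N\E_{N'}=\E_{N\cap N'}$. Call a function or a set \emph{$N$-measurable} if $\E_N$ fixes it. Let $M_j$ be the $d$-dimensional span of the characters $\xi\cdot\pi_j$. The $M_j$ are distinct, and the $M_j$-measurable functions are the pullbacks under $\pi_j$ of functions on $\T^d$. Applying $\E_{M_j}$ to Lemma \ref{lift}(i) gives
\begin{equation}\label{decomp}
\one_{B_j}+\sum_{i\ne j}\varphi_{ij}=1\quad\text{on }\T^d,
\end{equation}
where $\varphi_{ij}\ge0$ is the average of $\one_{B_i}$ along $U_{ij}$. This is a form of \cite[Theorem 1.2(ii)]{GGRT}. In particular, if $k\ge2$, then $\one_{B_j}$ is annihilated by any list containing a line from each $U_{ij}$, $i\ne j$.

A line $\theta\subset\widehat X\otimes\Q$ is a \emph{gap} of $j$ if $\tilde B_j$ misses a non-null $\theta$-measurable set.

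\begin{lemma}[Properties of gaps]\label{gaps}\leavevmode
\begin{itemize}
\item[(i)] If $\tilde B_j$ is $N$-measurable, then $N$ contains every gap of $j$.
\item[(ii)] Suppose that $\tilde B_i$ contains a non-null $N$-measurable set, and let $l\ne i$. Then $M_l\cap N\ne0$, and if $M_l\cap N$ is a line then it is a gap of $l$.
\item[(iii)] If $d=3$ and $j$ has distinct gaps $\theta,\theta'$, then $\tilde B_j$ is $(\theta+\theta')$-measurable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C,C'$ be disjoint non-null sets that are $N$- and $N'$-measurable respectively. Then $0=\int\one_C\one_{C'}=\int\one_C\,\E_{N\cap N'}\one_{C'}$. So $C$ misses the non-null $(N\cap N')$-measurable set $\{\E_{N\cap N'}\one_{C'}>0\}$, and in particular $N\cap N'\ne0$. This gives (i) and (ii). In (iii), both gaps lie in $M_j$ by (i), so Corollary \ref{cor} applies to $B_j$.
\end{proof}

\section{The structure theorem in three dimensions}\label{sec:three}

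In this section $d=3$. Call $j$ a \emph{column} if $\tilde B_j$ is $P$-measurable for some plane $P\subset M_j$. We first show that a single gap is usually enough to produce a column. For a set or function on $\T^3$, a superscript $z$ denotes its section at height $z$, the height being the last coordinate.

\begin{lemma}[Gaps produce columns]\label{column}
If a gap $\theta$ of $j$ is not contained in $M_m$, then $j$ or $m$ is a column.
\end{lemma}

\begin{proof}
We have $\theta\subset M_j$, so $m\ne j$. After a change of basis of $\Z^3$, the line $\theta$ corresponds under $\pi_j$ to the height. Then $\theta\subset M_i$ if and only if $U_{ij}$ is horizontal. Write \eqref{decomp} as
$$\one_{B_j}+\rho+\psi=1,$$
where $\rho$ collects the terms $\varphi_{ij}$ with $U_{ij}$ horizontal. The function $\psi$ is annihilated by non-horizontal rational lines. The mean of $\psi^z$ does not depend on $z$, and it is positive because $\psi\ge\varphi_{mj}$. Let $\mathcal U$ consist of one rational line from each horizontal $U_{ij}$, $i\ne j$. By Lemma \ref{uc}, $\one_{B_j}$ is annihilated by lines from $\mathcal U$. Hence $\mathcal U\ne\emptyset$, and almost every section $\one_{B_j^z}$ is annihilated by lines from $\mathcal U$ as well.

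We claim that almost every $B_j^z$ is invariant along some line in $\mathcal U$. If $\rho^z\ne0$, then $B_j^z$ misses a non-null set invariant along a line in $\mathcal U$, and the claim follows from Corollary \ref{cor} on $\T^2$.

Now suppose that $\rho^z=0$ for a non-null set of $z$. At these heights $\psi$ is integer-valued, so Lemma \ref{uc}, applied to $\psi\bmod1$, shows that $\psi=\one_C$ for some set $C$. At the heights where $B_j^z$ is null, which form a non-null set, we have $\one_{C^z}=1-\rho^z$ with $C^z$ non-null. By Corollary \ref{cor} again, $C^z$ is invariant along a line in $\mathcal U$. A single line $u$ serves for a non-null set of heights. Applying Lemma \ref{uc} to $\partial_h\psi$ for $h\in u$, we find that $C$ is invariant along $u$. Whenever $\rho^z=0$, the section $B_j^z$ is the complement of $C^z$. This proves the claim.

Thus $B_j$ is a union of sets $B^u$, $u\in\mathcal U$, with $B^u$ invariant along $u$. If only one of them is non-null, then $j$ is a column. Otherwise $\tilde B_j$ contains non-null sets that are measurable with respect to two planes $N,N'$ with $N\cap N'=\theta$. By Lemma \ref{gaps}(ii), the spaces $M_m\cap N$ and $M_m\cap N'$ are non-zero. They do not contain $\theta$, so they are distinct lines, and they are gaps of $m$. Lemma \ref{gaps}(iii) shows that $m$ is a column.
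\end{proof}

\begin{proposition}[One gap forces a central class]\label{centre}
Suppose that $\bigcap_lM_l=0$ and that some index has a gap. Then there is an index $s$ such that, for each $l\ne s$, the space $M_l\cap M_s$ is a plane and $\tilde B_l$ is $(M_l\cap M_s)$-measurable.
\end{proposition}

\begin{proof}
By Lemma \ref{column}, some $\tilde B_i$ is $P$-measurable for a plane $P\subset M_i$. Every $M_l$ meets $P$ non-trivially, and no line lies in all the $M_l$. So there are indices $j,m$ for which $\theta_1=M_j\cap P$ and $\theta_2=M_m\cap P$ are distinct lines. These are gaps of $j$ and $m$ respectively. By Lemma \ref{column} and symmetry, we may assume that $\tilde B_j$ is $P'$-measurable for a plane $P'\subset M_j$. By Lemma \ref{gaps}(i), $P'$ contains $\theta_1$. Since $\theta_1\not\subset M_m$, the space $\theta_3=M_m\cap P'$ is a line different from $\theta_1$, and it is a gap of $m$. It does not lie in $P$, because $M_j\cap P=\theta_1$. Therefore $Q=\theta_1+\theta_2+\theta_3$ has dimension three, and $\tilde B_i,\tilde B_j,\tilde B_m$ are measurable with respect to the planes
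$$\theta_1+\theta_2,\qquad\theta_1+\theta_3,\qquad\theta_2+\theta_3.$$

For every $l$, the space $P_l=M_l\cap Q$ meets each of these three planes non-trivially. The three planes have no common line, so $\dim P_l\ge2$. If $P_l$ is a plane, its intersections with the three planes include at least two distinct lines. These are gaps of $l$, so $\tilde B_l$ is $P_l$-measurable.

It remains to find $s$ with $M_s=Q$. Suppose there is none, and let $C$ be the union of the sets $\tilde B_l$ with $P_l=P$. Then $C$ is non-null and $P$-measurable, and
$$\one_C+\sum_{l:\,P_l\ne P}\E_{P_l\cap P}\one_{\tilde B_l}=1.$$
View this as an identity on the two-dimensional quotient torus corresponding to $P$. It shows that $\one_C$ is annihilated by rational lines. The terms $l=j$ and $l=m$ show that $C$ misses slabs in two independent directions. This contradicts Corollary \ref{cor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
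If $\bigcap_lM_l\ne0$, then some non-zero $\xi\in\Z^3$ is constant on $[F]$, and (a) holds once $0\in F$. Suppose that $\bigcap_lM_l=0$. If some index has a gap, Proposition \ref{centre} gives (c), with $u_l=U_{ls}$.

If there are no gaps, then by Lemma \ref{gaps}(ii) all the spaces $M_i\cap M_j$ with $i\ne j$ are planes, so all the $U_{ij}$ are lines. Normalize $f_1=0$. For $j\ge2$ write $f_j\in\tau_jv_j+\Q^3$, with $\tau_j$ irrational and $v_j\in\Z^3$ non-zero. If $v_i$ and $v_j$ are not parallel, then $\tau_i$ and $\tau_j$ are proportional in the $\Q$-vector space $\R/\Q$, since otherwise $U_{ij}$ would be a plane. The $v_j$ are not all parallel, so all the $\tau_j$ are proportional. Clearing denominators gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifts}(ii)]
For $d\le2$, and in case (a), a single non-zero $\xi\in\Z^d$ is constant on $[F]$. In cases (b) and (c) we may assume that $0\in[F]$ and that every point of $[F]$ is represented on a rational line. Any two rational lines in $\R^3$ are orthogonal to a common non-zero integer vector.
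\end{proof}

\section{Connected tiles in three dimensions}\label{sec:connected}

We now prove Theorem \ref{sliding}(i), so $A\subset\T^3$ is open and connected. In case (c) of Theorem \ref{structure}, we slide each class $F_j$ along $u_j$ into $\Q^3$. By the proof of that theorem, two cases remain: the planar case, and the case in which $\bigcap_lM_l=0$ and there are no gaps.

\subsection{The planar case}

\begin{proposition}\label{planar}
If $F\subset\Q^3+H$ for a rational plane $H$, then the tiling becomes rational after finitely many slides.
\end{proposition}

\begin{proof}
We may assume that $H$ is horizontal. Write $f=(f',z(f))$, and read heights modulo one. The projection $I\subset\T$ of $A$ to the vertical axis is an open arc or the whole circle, and $A^z$ is non-null for every $z\in I$. Say that class $j$ is \emph{present} at the heights in the open set $Z_j=\bigcup_{f\in F_j}(z(f)+I)$.

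The spaces $U_{ij}$ are horizontal, so $\varphi_{ij}^z\ne0$ for almost every $z\in Z_i$. Apply Corollary \ref{cor} to the sections of \eqref{decomp}. It shows that if several classes are present at some height, then the spaces $U_{ij}$ between them all equal one line, and that at almost every such height the sections of all the $B_j$ are invariant along this line. Let $O$ be the open set of heights at which at least two classes are present, and call its components \emph{zones}. The line just described is locally constant on $O$, so each zone has a \emph{direction}. Outside $O$, almost every section of each $B_j$ is null or full.

For each component $J$ of $Z_j$, call $\{f\in F_j:z(f)+I\subset J\}$ a \emph{block} with \emph{range} $J$. Suppose that the range of a block meets at least one zone, and that all the zones it meets have the same direction $u$. Then the union of its tiles is invariant along $u$. We can slide it along $u$ into the class of a block whose range overlaps its own, and this reduces the number of blocks. After finitely many slides we may therefore assume that
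\begin{equation}\label{two}
\text{a range that meets a zone meets two zones of different directions.}
\end{equation}
We shall show that there are then no zones. This suffices, because each $B_j$ is then invariant along $H$, and each class can be slid into $\Q^3$.

Suppose that $Z$ is a zone. By \eqref{two}, no range lies inside $Z$. So $Z\ne\T$, and every range that meets $Z$ contains an endpoint of $Z$. Each endpoint lies in at most one range, while each point of $Z$ lies in at least two. Hence exactly two ranges meet $Z$, both contain $Z$, and each contains exactly one endpoint of $Z$. It follows that every range is a proper arc, and that it meets either no zone or exactly two, one at each end and of different directions.

Fix a non-zero $\xi\in\Z^2$ for which $a(z)=\widehat{\one_{A^z}}(\xi)$ is not almost everywhere zero. Lift $I$ to a bounded interval, and regard $a$ as a function on $\R$ supported there. For a block $S$, lift its range to $\R$, lift the heights of its elements accordingly, and put
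$$m_S=\sum_{f\in S}e^{-2\pi i\xi\cdot f'}\delta_{z(f)}.$$
Then $m_S*a$ records the $\xi$-th Fourier coefficient of the sections of $S+A$. It vanishes outside the zones with direction $\xi^\perp$, and the range of $S$ meets at most one such zone. If it meets none, then $m_S*a=0$. If the ranges of $S$ and $S'$ meet such a zone, choose their lifts to contain the same lift of that zone. The sections of $S+A$ and $S'+A$ are complementary there, so $(m_S+m_{S'})*a=0$ on $\R$. The Fourier transform of $a$ is a non-zero entire function, so $m_S=0$ in the first case and $m_S+m_{S'}=0$ in the second. Summing over all blocks, we obtain
$$\sum_{f\in F:\,z(f)=h}e^{-2\pi i\xi\cdot f'}=0\qquad(h\in\T).$$

Since this holds for every such $\xi$, the tiles with a given height $h$ form a set invariant along $H$, which must be $\T^2\times(h+I)$. Hence the arcs $h+I$ for distinct heights $h$ of $F$ are disjoint. Each range is then one of these arcs, and a range that meets a zone lies inside it. This contradicts \eqref{two}.
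\end{proof}

\subsection{The case without gaps}

We need a version of Lemma \ref{uc} for connected open sets. It is an elementary analogue of Holmgren's uniqueness theorem.

\begin{lemma}[Convexity]\label{convex}
Let $g\colon\R^2\to\T$ be measurable and annihilated by lines $u_1,\dots,u_m$. If $g$ vanishes on a non-empty connected open set $\Omega$, then it vanishes on the convex set $\bigcap_{r\le m}(\Omega+u_r)$.
\end{lemma}

\begin{proof}
We induct on $m$; for $m=0$ we have $g=0$. Let $\Omega'$ be a connected open set with compact closure in $\Omega$. For small $h\in u_m$, the function $\partial_hg$ vanishes on $\Omega'$. By induction it vanishes on the convex open set $P=\bigcap_{r<m}(\Omega'+u_r)$, which contains $\Omega'$. By Fubini's theorem, $g$ is essentially constant on almost every chord of $P$ parallel to $u_m$. Therefore $g$ vanishes on $P\cap(\Omega'+u_m)$. Now exhaust $\Omega$ by such sets $\Omega'$.
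\end{proof}

Together with Proposition \ref{planar}, the following completes the proof of Theorem \ref{sliding}(i).

\begin{proposition}
Suppose that $\bigcap_lM_l=0$ and that there are no gaps. Then after finitely many slides the tiling has planar shifts.
\end{proposition}

\begin{proof}
By Section \ref{sec:three}, we may assume that $F_j\subset\tau v_j+\Q^3$, with $\tau$ irrational and the $v_j\in\Z^3$ distinct. Then $U_{ij}=\R(v_i-v_j)$. By \eqref{move} and density, the sets $B_j+tv_j$ partition $\T^3$ for every $t\in\R$. Observe also that
\begin{equation}\label{nocyl}
\text{no $B_j$ contains a non-null set invariant along a rational line.}
\end{equation}
Indeed, such a set lifts to a $P$-measurable set for a plane $P\subset M_j$. Some $M_l$ does not contain $P$, and then $M_l\cap P$ is a gap of $l$.

\smallskip
\emph{Step 1: the classes split into convex cells.} Consider the largest open subset of $\R^3$ that lies in the preimage of $B_j$ up to a null set. It contains the preimages of all tiles of class $j$. Call its components the \emph{cells} of class $j$.

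Fix $j$, let $u_1,\dots,u_m$ be the distinct lines among the $U_{ij}$, $i\ne j$, and let $\Phi_s$ be the sum of the $\varphi_{ij}$ with $U_{ij}=u_s$. The lines $u_s$ span $\R^3$, and $\one_{B_j}+\sum_s\Phi_s=1$. If $U_{ij}=U_{i'j}=u_s$ with $i\ne i'$, then $U_{ii'}=u_s$. So $\varphi_{i'j}=\varphi_{i'i}$ vanishes on $B_i$, and by invariance it vanishes on $\{\varphi_{ij}>0\}$. Thus the terms of $\Phi_s$ have disjoint supports. The set $\{\varphi_{ij}=1\}$ lies in $B_i$ and is null by \eqref{nocyl}. Hence $0\le\Phi_s<1$ almost everywhere.

Let $\beta$ be a cell of class $j$. On the plane $\R^3/u_s$, the function $\Phi_s\bmod1$ is annihilated by the images of the lines $u_r$, $r\ne s$, and it vanishes on the image of $\beta$. By Lemma \ref{convex} and the bound $\Phi_s<1$, all the $\Phi_s$ vanish on the open convex set
$$\bigcap_{r\ne s}(\beta+u_r+u_s).$$
This set contains $\beta$, so it equals $\beta$ by maximality. Thus $\beta$ is an open convex polyhedron with rational facet normals. If it were unbounded, it would contain $D+[0,\infty)w$ for a ball $D$ and a non-zero $w\in\Z^3$, contrary to \eqref{nocyl}. So every cell is a bounded convex polytope.

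\smallskip
\emph{Step 2: the cells are zonotopes with a common normal fan.} Let $\tilde A$ be a component of the preimage of $A$ in $\R^3$, and let $\Lambda=F+\Z^3$. Each translate $\tilde A+\lambda$, $\lambda\in\Lambda$, lies in a cell. So $\tilde A$ is bounded, its integer translates are disjoint, and its translates by $\Lambda$ tile $\R^3$. Each cell $\beta$ is tiled by the translates of $\tilde A$ by a finite set $\Lambda_\beta\subset\Lambda$. In particular there are finitely many cells modulo $\Z^3$.

Let $K$ be the closed convex hull of $\tilde A$, so that $\overline\beta=K+\conv\Lambda_\beta$. Let $p$ be a vertex of $\beta$, and take a linear functional that is maximized on $\overline\beta$ only at $p$. It has a unique maximizer $\lambda$ on $\Lambda_\beta$, and the other translates of $\tilde A$ in $\beta$ stay away from $p$. Hence $\overline\beta$ and $K+\lambda$ coincide near $p$. So the normal cone of $\beta$ at each vertex is a normal cone of $K$, and all cells have the same normal fan as $K$.

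The translates of $\beta$ by $\Lambda$ cover almost every point of $\R^3$ exactly $|\Lambda_\beta|$ times. By a theorem of Gravin, Robins and Shiryaev \cite[Theorem 1.1]{GRS}, a convex polytope that tiles with constant multiplicity by a discrete multiset of translations is centrally symmetric and has centrally symmetric facets. In dimension three this makes $\beta$ a zonotope, that is, a Minkowski sum of segments.

\smallskip
\emph{Step 3: the cells are parallelepipeds.} Suppose not. Then $\beta$ is generated by at least four pairwise non-parallel segments. Choose three independent ones, $w,w',w''$, labelled so that some fourth has non-zero $w'$- and $w''$-coordinates. The projection of $\beta$ along $w$ is then a centrally symmetric polygon with at least six sides. The tangent cone of any cell along an edge parallel to $w$ is a \emph{wedge}, whose cross-section is a corner of this polygon. Two wedges that fit together along a face come from corresponding ends of two opposite sides. At least one more vertex lies between these ends, so the two exterior angles sum to less than $\pi$, and the two wedge angles sum to more than $\pi$. (This is the familiar count in the study of belts; see \cite{McM}.)

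Move the cells of each class $j$ by $tv_j$, choosing $t$ so that cells of different classes have no common vertex. This excludes only countably many $t$. The closed cells form a locally finite tiling of $\R^3$. By the maximality in Step 1, two cells that share a two-dimensional piece of boundary belong to different classes.

Let $e$ be an edge of a cell $\beta$ parallel to $w$, and let $p$ be an endpoint of $e$. Take a ball $D$ about $p$ in which every cell that meets $D$ is a cone with apex $p$, and a point $x\in e\cap D$ other than $p$. Near $x$, every cell containing $x$ is a half-space parallel to $w$ or a wedge. The angle inequality excludes a half-space, since the opposite half-space would be split into two or more wedges. It also excludes four or more wedges. So exactly three wedges meet at $x$: the wedge $\omega$ of $\beta$, and those of two cells $\beta',\beta''$ that share faces with $\beta$. These two cells are not in the class of $\beta$, so $p$ is not a vertex of either. Their edges through $x$ therefore pass through $p$, and inside $D$ they fill the complement of $\omega$.

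Since $p$ is a vertex of $\beta$, some facet $\sigma$ of $\beta$ through $p$ is not parallel to $w$. Let $\gamma$ be a cell that shares a two-dimensional piece of $\sigma\cap D$ with $\beta$. It differs from $\beta'$ and $\beta''$, so $\gamma\cap D\subset\omega$. It is not in the class of $\beta$, so $p$ is not a vertex of $\gamma$, and the cone of $\gamma$ at $p$ contains a line through $p$. The only such line in $\omega$ is parallel to $w$. Hence all facets of $\gamma$ through $p$ are parallel to $w$, which contradicts the choice of $\sigma$.

\smallskip
\emph{Step 4: sliding.} We finish as Szab\'o \cite{Sz86} does for cubes. Return to $t=0$. Let $\nu\in\Z^3$ be a facet normal of the cells, and let $w$ be the edge direction transversal to these facets, scaled so that $\nu\cdot w=1$. If cells of classes $i$ and $j$ share a piece of a facet with normal $\nu$, then $\nu\cdot v_i=\nu\cdot v_j$, since otherwise they would overlap for small $t$ of a suitable sign. All other facets are parallel to $w$. So for each $c$, the union of the $B_j$ with $\nu\cdot v_j=c$ is invariant along $\R w$. Slide the corresponding tiles by $-\tau cw$. Afterwards $\nu\cdot f\in\Q$ for all $f\in F$.
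\end{proof}

\section{Constructions}\label{sec:examples}

\subsection{From partitions of a cube to tilings}

We obtain tilings of $\T^d$ as slices of cube tilings in another dimension. The use of the Chinese remainder theorem to transfer cube tilings to groups of small rank goes back to Szab\'o \cite{Sz85}; see also \cite{BL}.

\begin{lemma}[Slicing]\label{slice}
Let $w_1,\dots,w_r\in\Z^d$ be primitive, let $b_1,\dots,b_r\in\R$, and let $a_1,\dots,a_k\in\R^d$. Suppose that $\{0,1\}^r$ is partitioned into non-empty sets $D_1,\dots,D_k$, where membership in $D_j$ depends only on coordinates $l$ with $w_l\cdot a_j=b_l$. Then some tiling of $\T^d$ has irrational part $\{a_1,\dots,a_k\}\bmod\Q^d$.
\end{lemma}

\begin{proof}
Let $N_1,\dots,N_r$ be the first $r$ primes and $N$ their product. Put
$$Y=\prod_l\Z/N_l\Z\ \subset\ T=\prod_l\R/N_l\Z.$$
Give $y\in Y$ the colour $\kappa(y)=j$ if $(\one_{y_l\ne0})_l\in D_j$. Define a homomorphism $\lambda\colon\T^d\to T$ by $\lambda(x)=(Nw_l\cdot x)_l$. By primitivity and the Chinese remainder theorem, each $y\in Y$ equals $\lambda(g_y)$ for some $g_y\in\frac1N\Z^d$. Set
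$$A=\lambda^{-1}((0,1)^r),\qquad f_y=g_y+a_{\kappa(y)}.$$
The union of the cubes $y+[0,1)^r$ of colour $j$ is invariant in each coordinate direction $l$ with $w_l\cdot a_j\ne b_l$. So translating it by $\lambda(a_j)$ has the same effect as translating it by $(Nb_l)_l$. Hence the cubes $\lambda(f_y)+[0,1)^r$ partition $T$. Their boundaries have null preimages under $\lambda$, so the sets $f_y+A$ tile $\T^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifts}(i)]
After a translation, let $V=\{0,\alpha_1,\dots,\alpha_n\}$ with centre $0$; the case $n=0$ is trivial. Put $a_0=0$. Represent $\alpha_j$ by a vector $a_j\in\R^d$ orthogonal to all $\xi\in\Q^d$ with $\xi\cdot\alpha_j=0$. For $1\le i\le j\le n$, there is then a primitive vector $w_{ij}$ orthogonal to both $a_i$ and $a_j$. Use these pairs $(i,j)$ as coordinates, with $b_{ij}=0$, and let
$$D_j=\{\epsilon:\epsilon_{ij}=1\text{ for all }i\le j,\ \ \epsilon_{jl}=0\text{ for all }l>j\}\qquad(1\le j\le n).$$
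These sets are non-empty and disjoint. Their complement $D_0$ contains the zero vector. Now apply Lemma \ref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifts}(iii)]
In the table below, a star denotes a free coordinate, and $S_j$ is the set of coordinates on which $D_j$ depends. The sets $D_j$ partition $\{0,1\}^5$.
$$\begin{array}{c|l|l}
j&D_j&S_j\\\hline
1&\st\st000&\{3,4,5\}\\
2&00\st\st1&\{1,2,5\}\\
3&\st0010\ \cup\ \st1001&\{2,3,4,5\}\\
4&001\st0\ \cup\ 100\st1&\{1,2,3,5\}\\
5&1\st1\st\st&\{1,3\}\\
6&01\st1\st&\{1,2,4\}\\
7&0110\st\ \cup\ 1101\st&\{1,2,3,4\}
\end{array}$$
Let $w_l=(1,l,\dots,l^{d-1})$ for $1\le l\le5$; any four of these vectors are independent. For each $j$, extend $\{w_l:l\in S_j\}$ to a basis of $\Q^d$. Define $a_j$ by requiring that $w_l\cdot a_j=b_l$ for $l\in S_j$, and by prescribing new values on the added basis vectors. Choose $b_1,\dots,b_5$ and all these new values to be linearly independent in $\R/\Q$. Lemma \ref{slice} gives a tiling whose irrational part consists of the $a_j$.

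Suppose that $S_i\cap S_j=\{l\}$, and that $\xi\ne0$ satisfies $\xi\cdot a_i=\xi\cdot a_j$ in $\R/\Q$. By independence, the common value is a non-zero rational multiple of $b_l$. It can equal $\xi\cdot a_s$ only if $l\in S_s$. Now
$$S_2\cap S_5=\{1\},\qquad S_1\cap S_6=\{4\},\qquad S_1\cap S_2=\{5\},$$
and no $S_s$ contains $\{1,4,5\}$. So no $a_s$ is a centre.
\end{proof}

\begin{remark}\label{open}
In every dimension, Lemma \ref{lift} gives a necessary condition for a set to be an irrational part, and Lemma \ref{slice} gives a sufficient one. The proofs above show that the two agree for $d\le3$. We do not know whether they agree for $d\ge4$.
\end{remark}

\subsection{Locked tilings}

Both locked tilings come from the following perfect matching of $\{0,1\}^4$:
\begin{equation}\label{matching}
\begin{aligned}
D_1&=\st010\ \cup\ \st101,&\qquad D_2&=1\st00\ \cup\ 0\st11,\\
D_3&=01\st0\ \cup\ 10\st1,& D_4&=000\st\ \cup\ 111\st.
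\end{aligned}
\end{equation}
Each $D_j$ consists of two antipodal edges in direction $j$. Partitions of this kind are well known, and have been studied by Perezhogin among others; see \cite{Fil} and the references there.

Let $N_1,\dots,N_4\ge2$ be any integers. Define $Y\subset T$ and the colouring $\kappa$ from \eqref{matching} as in the proof of Lemma \ref{slice}. Fix an irrational $t\in(0,1)$. The set of points of colour $j$ is invariant under $e_j$, so the cubes
$$Q_y=y+te_{\kappa(y)}+(0,1)^4,\qquad y\in Y,$$
tile $T$. Call $y,y'$ \emph{$l$-neighbours} if $Q_y$ and $Q_{y'}$ meet from opposite sides along a three-dimensional box orthogonal to $e_l$ that has at least one side of length $1$. We call this box their \emph{wall}.

\begin{lemma}[Two directions connect all cubes]\label{neighbours}
Let $l\ne m$. A subset $S\subset Y$ that is closed under passing to $l$-neighbours and to $m$-neighbours is empty or equal to $Y$.
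\end{lemma}

\begin{proof}
The points $y$ and $y+e_l$ are always $l$-neighbours. Indeed, either both have colour $l$ and their cubes share a facet, or neither has colour $l$ and their cubes are offset by $t$ in at most two other coordinates. So $S$ is invariant under $e_l$, and likewise under $e_m$.

Let $j\notin\{l,m\}$ and $y\in Y$. Since $D_j$ consists of two antipodal edges, we can change the coordinates $l$ and $m$ of $y$ to obtain a point $y'$ of colour $j$. We can arrange that $y'_l\in\{0,-1\}$, and then $y'+e_l$ has a colour different from $j$ and from $l$. The point $y'-e_j$ has colour $j$. Its cube meets $Q_{y'+e_l}$ along a box with sides $t$, $1-t$ and $1$, so $y'-e_j$ and $y'+e_l$ are $l$-neighbours. Hence $y-e_j\in S$ if and only if $y\in S$. Thus $S$ is invariant under all four generators of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sliding}(ii)]
Apply the construction of Lemma \ref{slice} to \eqref{matching}, with $(N_l)=(2,3,5,7)$, $N=210$, and
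\begin{gather*}
(w_l)=(e_1,\,e_2,\,e_3,\,-e_1-e_2-e_3),\qquad (b_l)=(0,0,0,-t/N),\\
(a_j)=(te_1/N,\,te_2/N,\,te_3/N,\,0).
\end{gather*}
This gives an irrational tiling of $\T^3$ by the $210$ tiles $f_y+A=\lambda^{-1}(Q_y-te_4)$. By the Chinese remainder theorem, the image of $\lambda$ consists of all points of $T$ whose coordinate sum is an integer. The side lengths of a wall sum to more than $1$, so its translate by $-te_4$ contains such a point in its relative interior. Therefore the tiles of any two $l$-neighbours meet along a piece of an affine plane orthogonal to $w_l$.

Suppose that the union of the tiles indexed by $S\subset Y$ is invariant along $\R v$, where $v\ne0$. Then $S$ is closed under passing to $l$-neighbours whenever $w_l\cdot v\ne0$. Any three of the $w_l$ are independent, so this happens for at least two values of $l$. By Lemma \ref{neighbours}, the tiling is locked.
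\end{proof}

\begin{proof}[Proof of Theorem \ref{sliding}(iii)]
Take all $N_l=2$. After rescaling, we may work on $\R^d/2\Z^d$. Put
\begin{gather*}
\zeta(x)=x_1+x_2+x_3+x_4,\qquad h(x)=\sin2\pi\zeta(x)+\sum_{i>4}\sin2\pi x_i,\\
\Psi(x)=\big(x_1+h(x),\ x_2+h(x),\ x_3-h(x),\ x_4-h(x)\big)\in T.
\end{gather*}
The coordinates of $\Psi(x)$ sum to $\zeta(x)$, so $x\mapsto(\Psi(x),x_5,\dots,x_d)$ is a diffeomorphism of the torus. Hence $A=\Psi^{-1}((0,1)^4)$ is open and diffeomorphic to $(0,1)^4\times\T^{d-4}$.

For $y\in\{0,1\}^4$ let $f_y=y+t(e_{\kappa(y)}-e_4)$, with the remaining coordinates zero. Since $\zeta(f_y)\in\Z$, translation by $f_y$ preserves $h$, and therefore $f_y+A=\Psi^{-1}(Q_y-te_4)$. These $16$ sets form an irrational tiling.

The tiles of two $l$-neighbours meet along a piece of a level hypersurface of $\Psi_l$, on which $(\zeta,x_5,\dots,x_d)$ ranges over an open set. The derivative of $\Psi_l$ in the direction $v$ is
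$$v_l\pm2\pi\Big(\zeta(v)\cos2\pi\zeta(x)+\sum_{i>4}v_i\cos2\pi x_i\Big).$$
It vanishes identically on such a piece only if $v_l=0$, $\zeta(v)=0$, and $v_i=0$ for all $i>4$. For $v\ne0$ this can happen for at most two values of $l$. For each of the other values, $v$ is transversal at some point to the common boundary of any two $l$-neighbours. So if a union of tiles is invariant along $\R v$, its index set is closed under passing to neighbours in two directions. By Lemma \ref{neighbours}, the tiling is locked.
\end{proof}

\end{document}
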